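\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}

\title{Ehrhard--Borell Inequalities for Radial Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60E15, 52A40, 11B30}
\keywords{Ehrhard--Borell inequality; radial measures; Cauchy and Student measures;
sectional symmetrization; sumsets on the circle.}

\begin{document}

\begin{abstract}
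Consider a probability measure on $\R^n$, $n\ge2$, with density proportional to
$\varphi(|x|^2)$, and put $\sigma(r)^2=-\varphi(r^2)/(2\varphi'(r^2))$. We prove an
Ehrhard-type inequality for convex sets whenever $\sigma$ is convex. Under this assumption
the inequality holds for all Borel sets, with Borell's full range of coefficients, if and
only if $\sigma(r)/r$ is nonincreasing. In particular, the Cauchy and Student measures
satisfy the Ehrhard--Borell inequality. Convexity of $\sigma$ is necessary if the inequality
is required for all powers $\varphi^\beta$, $\beta\ge1$, but not for a single profile. The
main tool is the Cauchy--Davenport inequality on the circle.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $\gamma_n$ be the standard Gaussian measure and $\Phi$ the normal distribution function.
Ehrhard \cite{Ehrhard} showed that $\Phi^{-1}\circ\gamma_n$ is concave along Minkowski
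combinations of convex sets. Convexity of one of the sets was removed by Lata{\l}a
\cite{Latala}, and of both by Borell \cite{Borell03}, who afterwards found all admissible
coefficients \cite{Borell07,Borell08}. Borell's argument rests on the heat equation. Later
proofs use a stochastic game \cite{vH} or Gaussian interpolation \cite{NP}.

\smallskip

Heavy-tailed analogues have so far been obtained for convex sets. Byczkowski and \.Zak
\cite{BZ} treated intervals in the line sections of the Cauchy measure. Huang, Tang and Wang
\cite{HTW} proved the inequality for convex sets under all Student measures, settling a
conjecture of Byczkowski, Ma{\l}ecki and \.Zak. The latter authors \cite{BMZ} then gave a
criterion for general radial densities, consisting of three differential inequalities.

\smallskip

Here we replace these three inequalities by a single weaker condition, and we determine
exactly when, under that condition, convexity of the sets can be dropped. The passage to Borel
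sets is possible for every measure covered by \cite[Theorem~1]{BMZ}. We also show that our
conditions are the optimal ones among those invariant under taking powers of the density.

Let $n\ge2$. A \emph{profile} is a continuous, positive, nonincreasing function $\varphi$ on
$[0,\infty)$ with $Z_\varphi=\int_{\R^n}\varphi(|x|^2)\dd x<\infty$. Write
\[
 \rho(x)=Z_\varphi^{-1}\varphi(|x|^2),\qquad \dd\mu=\dd\mu_\varphi=\rho\dd x,\qquad
 F(t)=\mu\{x_1\le t\},\qquad \Psi=F^{-1},
\]
with $\Psi(1)=+\infty$. Note that $\Psi(1-p)=-\Psi(p)$. We consider the inequalities
\begin{align}
 \Psi\bigl(\mu((1-\lambda)A+\lambda B)\bigr)&\ge(1-\lambda)\Psi(\mu(A))+\lambda\Psi(\mu(B)),
   &&0<\lambda<1,\label{eq:E}\tag{E}\\
 \Psi\bigl(\mu(aA+bB)\bigr)&\ge a\Psi(\mu(A))+b\Psi(\mu(B)),
   &&a,b>0,\ \ |a-b|\le1\le a+b.\label{eq:EB}\tag{EB}
\end{align}
The sets on the right are always Borel, with measures in $(0,1)$. Their Minkowski combinations
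are analytic, hence measurable. By \cite[Theorem~2]{BMZ}, a continuous radial density that
satisfies \eqref{eq:E} for convex sets is positive and radially nonincreasing, so our
definition of a profile loses nothing.

\subsection{Criteria for convex sets and for Borel sets}

Call a profile \emph{regular} if $\varphi\in C^1([0,\infty))$ and $\varphi'<0$. In that case put
\[
 w(s)=-\frac{\varphi(s)}{2\varphi'(s)}\quad(s\ge0),\qquad
 \sigma(r)=\sqrt{w(r^2)}\quad(r\in\R).
\]
Equivalently, $\varphi(r^2)=\varphi(0)\exp\bigl(-\int_0^ru\,\sigma(u)^{-2}\dd u\bigr)$.
Theorem~1 of \cite{BMZ} gives \eqref{eq:E} for convex sets when $\varphi$ is regular, of class
$C^3$, and
\begin{equation}\label{eq:old}
 w'\ge0,\qquad w''\ge0,\qquad w-sw'\ge0 .
\end{equation}
Our two conditions are
\begin{gather}
 \sigma\text{ is convex on }\R,\label{eq:C}\tag{C}\\
 \sigma(r)/r\text{ is nonincreasing on }(0,\infty).\label{eq:M}\tag{M}
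\end{gather}

\begin{theorem}[Convex sets]\label{thm:convex}
If a regular profile satisfies \eqref{eq:C}, then \eqref{eq:E} holds for all convex Borel sets.
\end{theorem}

\begin{theorem}[Borel sets]\label{thm:borel}
For a regular profile satisfying \eqref{eq:C}, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item condition \eqref{eq:M};
\item \eqref{eq:EB} holds for all Borel sets;
\item \eqref{eq:E} holds for all Borel sets;
\item \eqref{eq:E} holds whenever one of the two sets is convex;
\item $\Psi(\mu(cK))\ge c\,\Psi(\mu(K))$ for all convex Borel sets $K$ and all $c>1$.
\end{enumerate}
\end{theorem}

The range of $(a,b)$ in \eqref{eq:EB} cannot be enlarged for any profile
(Remark~\ref{rem:range}). Statement (v) is a dilation inequality of Landau--Shepp type
\cite{LS}; for intervals and Cauchy-type densities it appears in \cite{BZ,HTW}.

For $\varphi\in C^3$, condition \eqref{eq:M} is the last inequality in \eqref{eq:old}, and
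\begin{equation}\label{eq:sigma2}
 \sigma''(r)=\frac{w'(w-sw')+2sww''}{w^{3/2}},\qquad s=r^2 .
\end{equation}
So \eqref{eq:old} implies both \eqref{eq:C} and \eqref{eq:M}, and we obtain the following.

\begin{corollary}\label{cor:old}
Under the hypotheses of \cite[Theorem~1]{BMZ}, inequality \eqref{eq:EB} holds for all Borel
sets. This includes every Student measure. For the isotropic Cauchy measure it reads
\[
 \cot\bigl(\pi\mu(aA+bB)\bigr)\le a\cot\bigl(\pi\mu(A)\bigr)+b\cot\bigl(\pi\mu(B)\bigr).
\]
\end{corollary}

Section~\ref{sec:examples} contains profiles satisfying \eqref{eq:C} for which the second or
the third inequality in \eqref{eq:old} fails.

\subsection{Necessary conditions}

Replacing $\varphi$ by $\varphi^\beta$ divides $w$ by $\beta$. This leaves each of
\eqref{eq:old}, \eqref{eq:C} and \eqref{eq:M} unchanged. The next theorem, which assumes no
differentiability, shows that no better criterion has this invariance.

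\begin{theorem}[Characterization]\label{thm:char}
Let $\varphi$ be a profile.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The measures $\mu_{\varphi^\beta}$, $\beta\ge1$, all satisfy \eqref{eq:E} for convex
sets if and only if $\varphi$ is regular and \eqref{eq:C} holds.
\item They all satisfy \eqref{eq:E} for Borel sets if and only if $\varphi$ is regular and
both \eqref{eq:C} and \eqref{eq:M} hold.
\end{enumerate}
\end{theorem}

For a single measure with light tails the answer is also complete.

\begin{theorem}[Gaussian rigidity]\label{thm:rigid}
If $\mu_\varphi$ has finite moments of all orders and satisfies \eqref{eq:E} for convex sets,
then it is Gaussian. In particular, this applies to log-concave $\mu_\varphi$.
\end{theorem}

A rigidity statement for a functional form of the inequality on the line is due to Ivanisvili
\cite{Iv}. One might hope that \eqref{eq:C} is necessary for each individual measure. This is
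false.

\begin{proposition}\label{prop:single}
For every $n\ge2$ there is a smooth regular profile that violates \eqref{eq:C} and satisfies
\eqref{eq:E} for all convex Borel sets.
\end{proposition}

We do not obtain a necessary and sufficient condition for a single heavy-tailed profile.
Lemma~\ref{lem:necessary} gives a necessary condition of the same form as \eqref{eq:C}, for an
integrated profile.

\subsection{Method and organization}

The proofs in \cite{BZ,HTW,BMZ} differentiate twice with respect to the endpoints of an
interval. In Section~\ref{sec:line} we instead decompose three densities on the line into
symmetric intervals, as in the classical level-set proofs of functional Brunn--Minkowski
inequalities (see \cite{HM}). The new point is to choose the three radii so that they form a
triangle. The intervals can then be wrapped around one circle, where the Cauchy--Davenport
inequality applies. For constant $\sigma$ this also proves Borell's theorem without using a
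semigroup.

Section~\ref{sec:symm} passes to $\R^n$ by the sectional symmetrization of \cite{Ehrhard,BZ}.
The idea of extremizing an arctangent functional over triples of sets comes from \cite{HTW},
and the same functional is used in \cite{BMZ}. A quantitative estimate takes the place of the
compactness of convex sets used there. Examples are in Section~\ref{sec:examples}, and all
necessity statements are proved in Section~\ref{sec:necessary}.

\section{The section map for Borel sets}\label{sec:line}

Let $\boldsymbol\lambda=(\lambda_0,\lambda_1,\lambda_2)$ have positive entries. A triple of
Borel sets $B_0,B_1,B_2\subseteq\R^d$ is \emph{$\boldsymbol\lambda$-free} if
$B_0\times B_1\times B_2$ meets the subspace
$\{\lambda_0x_0+\lambda_1x_1+\lambda_2x_2=0\}$ in a set of $2d$-dimensional measure zero. Any
two of the $x_i$ may be used as coordinates on this subspace. Below, $|\cdot|$ applied to a set
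is Lebesgue measure, and $(i,j,k)$ denotes a permutation of $(0,1,2)$.

\subsection{Sums of sets in three intervals}

We use Raikov's circle version of the Cauchy--Davenport inequality \cite{Raikov}; see also
\cite[Satz~1]{Kneser}. For nonempty Borel subsets $U,V$ of the circle $\R/L\mathbb Z$, of total
measure $L$, it states that
\begin{equation}\label{eq:raikov}
 |U+V|\ge\min\{L,\ |U|+|V|\}.
\end{equation}

\begin{lemma}\label{lem:windows}
Let $B_i\subseteq(-r_i,r_i)$ be Borel sets with $|B_1|,|B_2|>0$ and $0\notin B_0+B_1+B_2$. Then
\[
 |B_0|+|B_1|+|B_2|\le r_0+r_1+r_2
\]
in each of the following cases:
\begin{enumerate}
\item $r_0=r_1+r_2$;
\item $|B_0|>0$ and $r_i\le r_j+r_k$ for $i=0,1,2$;
\item $|B_0|>0$, $r_0\le r_1+r_2$, and $B_1,B_2$ are intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $B_1+B_2$ and $-B_0$ are disjoint subsets of $(-r_0,r_0)$, and
$|B_1+B_2|\ge|B_1|+|B_2|$ by the Brunn--Minkowski inequality on the line.

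In case (2), put $L=r_0+r_1+r_2$. Since $2r_i\le L$, each $B_i$ projects injectively to
$\R/L\mathbb Z$. The set $B_0+B_1+B_2$ lies in $(-L,L)\setminus\{0\}$ and so contains no
multiple of $L$. On the circle, $B_1+B_2$ is therefore disjoint from $-B_0$ and has measure at
most $L-|B_0|<L$. Now apply \eqref{eq:raikov}.

In case (3), $B_1+B_2$ is an interval of length $|B_1|+|B_2|$ inside $(-r_1-r_2,r_1+r_2)$. It
misses $-B_0$, so it extends beyond $(-r_0,r_0)$ on at most one side. Its length is thus at
most $(2r_0-|B_0|)+(r_1+r_2-r_0)$.
\end{proof}

\subsection{An inequality for three densities on the line}

Let $f_0,f_1,f_2$ be even, continuous, positive, integrable functions on $\R$, each with a
continuous negative derivative on $(0,\infty)$. Put $Q_i=-f_i/f_i'$ on $(0,\infty)$, and
consider the condition
\begin{equation}\label{eq:Q}
 Q_i(x+x')\le Q_j(x)+Q_k(x')\qquad(x,x'>0).
\end{equation}

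\begin{proposition}\label{prop:line}
Let $(A_0,A_1,A_2)$ be a $(1,1,1)$-free triple in $\R$, and let $h_0,h_1,h_2\in\R$ satisfy
$\int_{A_i}f_i=\int_{-\infty}^{h_i}f_i$. Assume that either
\begin{enumerate}[label=\textup{(\alph*)}]
\item \eqref{eq:Q} holds for $i=0,1,2$, or
\item \eqref{eq:Q} holds for $i=0$, and $A_1,A_2$ are intervals.
\end{enumerate}
Then $h_0+h_1+h_2\le0$.
\end{proposition}

\begin{proof}
Replace each $A_i$ by the set of its density points. Then $0\notin A_0+A_1+A_2$, because near a
solution consisting of density points there is a positive measure of solutions. Also, an open
interval that meets $A_i$ meets it in positive measure. Put
\[
 H_i=(-\infty,h_i),\qquad u_i=\max\{\dist(0,A_i),\,h_i\}\ge0 .
\]
Whichever term gives the maximum, we have
\begin{equation}\label{eq:inner}
 \ind_{A_i}\le\ind_{H_i}\quad\text{on }(-u_i,u_i).
\end{equation}
In case (a), relabel the indices so that $u_0=\max_iu_i$.

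\smallskip
\noindent\textit{Step 1: choice of the radii.}
For $j=1,2$ let $c_j=1/f_j(u_j)$, and define $r_j(t)\ge u_j$ by
\[
 c_jf_j(r_j(t))=t,\qquad0<t\le1 .
\]
The function $r_1+r_2$ decreases continuously from $\infty$ to $u_1+u_2$. If $u_0\le u_1+u_2$,
put $t_0=1$. Otherwise define $t_0\in(0,1)$ by $r_1(t_0)+r_2(t_0)=u_0$. Let
$c_0=t_0/f_0(u_0)$, and define $r_0(t)\ge0$ by
\[
 c_0f_0(r_0(t))=t\quad(0<t\le t_0),\qquad r_0(t)=r_1(t)+r_2(t)\quad(t_0<t\le1).
\]
Each $r_i$ is continuous and strictly decreasing, and $r_0(t_0)=u_0$.

On an open interval where $c_jf_j(r_j(t))=t$ we have $r_j'=-Q_j(r_j)/t$. If this holds for both
$j$ and $k$, then \eqref{eq:Q} gives
\[
 \frac{\mathrm d}{\mathrm dt}\log f_i(r_j+r_k)
 =\frac{Q_j(r_j)+Q_k(r_k)}{t\,Q_i(r_j+r_k)}\ge\frac1t .
\]
Hence
\[
 q_i(t)=\frac{c_if_i(r_j(t)+r_k(t))}{t}
\]
is nondecreasing on $(0,1]$ for $i=0$. In case (a) it is also nondecreasing on $(0,t_0]$ for
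$i=1,2$.

For $t\le t_0$, the inequality $r_i\le r_j+r_k$ is equivalent to $q_i(t)\le1$. At $t=t_0$ it
holds for $i=0$. In case (a) it also holds there for $i=1,2$, since $r_0(t_0)$ is the largest
of the three radii. Consequently
\begin{equation}\label{eq:triangle}
 r_i(t)\le r_j(t)+r_k(t)\qquad(0<t\le t_0),
\end{equation}
for $i=0$ in case (b) and for all $i$ in case (a). If $t_0<1$, then $q_0(t_0)=1$, so $q_0\ge1$
on $[t_0,1]$. Thus in all cases
\begin{equation}\label{eq:below}
 t\le c_if_i(r_i(t))\qquad(0<t\le1,\ i=0,1,2).
\end{equation}

\smallskip
\noindent\textit{Step 2: a lower bound on average.}
Let $I_i(t)=(-r_i(t),r_i(t))$ and $\tilde f_i(x)=\int_0^1\ind_{I_i(t)}(x)\dd t$. By
\eqref{eq:below}, $\tilde f_i\le c_if_i$ everywhere. By the definition of $r_i$, equality holds
for $|x|\ge u_i$. Since $A_i$ and $H_i$ have the same $f_i$-integral, \eqref{eq:inner} yields
\[
 \int_\R(\ind_{A_i}-\ind_{H_i})\tilde f_i
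 =\int_{-u_i}^{u_i}(\ind_{H_i}-\ind_{A_i})(c_if_i-\tilde f_i)\ge0 .
\]
By Fubini's theorem,
\begin{equation}\label{eq:average}
 \int_0^1D(t)\dd t\ge0,\qquad
 D(t)=\sum_{i=0}^2\bigl(|A_i\cap I_i(t)|-|H_i\cap I_i(t)|\bigr).
\end{equation}

\smallskip
\noindent\textit{Step 3: a pointwise upper bound.}
Suppose that $h_0+h_1+h_2>0$. Whenever $r_i(t)>u_i$, we have
\[
 |A_i\cap I_i(t)|>0\qquad\text{and}\qquad|H_i\cap I_i(t)|\ge r_i(t)+h_i .
\]
For $0<t<t_0$ this applies to all three indices. By \eqref{eq:triangle} and case (2) or (3) of
Lemma~\ref{lem:windows}, we get $\sum_i|A_i\cap I_i|\le\sum_ir_i$. Hence
$D(t)\le-\sum_ih_i<0$.

For $t_0<t<1$ it applies to $i=1,2$, and case (1) of Lemma~\ref{lem:windows} again gives
$\sum_i|A_i\cap I_i|\le\sum_ir_i$. If $r_0(t)\ge h_0$, then $|H_0\cap I_0|\ge r_0+h_0$, and
$D(t)<0$ as before. If $r_0(t)<h_0$, then $|H_0\cap I_0|=2r_0=\sum_ir_i$, so $D(t)\le0$. This
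contradicts \eqref{eq:average}.
\end{proof}

\subsection{The profile conditions imply the section inequality}

For $y\in\R^{n-1}$ and a Borel set $E\subseteq\R$, define $g(y,E)\in[-\infty,\infty]$ by
\[
 \int_{-\infty}^{g(y,E)}\varphi(|y|^2+s^2)\dd s=\int_E\varphi(|y|^2+s^2)\dd s .
\]
These integrals are finite because $\varphi$ is nonincreasing and $Z_\varphi<\infty$. For
intervals, $g$ is the section map of \cite{BZ,HTW,BMZ}. Until the end of
Section~\ref{sec:symm}, $\varphi$ is regular and satisfies \eqref{eq:C}, and we work in one of
two settings:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item \eqref{eq:M} holds, and $\lambda_i\le\lambda_j+\lambda_k$ for $i=0,1,2$;
\item $\lambda_0=\lambda_1+\lambda_2$, and in each triple the sets with indices $1$ and $2$ are
convex.
\end{enumerate}

\begin{lemma}[Section inequality]\label{lem:section}
In either setting, let $\sum_i\lambda_iy_i=0$, and let $(E_0,E_1,E_2)$ be a
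$\boldsymbol\lambda$-free triple in $\R$ with all $|E_i|>0$. Then the numbers $g(y_i,E_i)$ are
finite and $\sum_i\lambda_ig(y_i,E_i)\le0$.
\end{lemma}

\begin{proof}
If one of the sets had a null complement, the triple would not be free. This proves finiteness.
We apply Proposition~\ref{prop:line} to
\[
 A_i=\lambda_iE_i,\qquad f_i(x)=\varphi(|y_i|^2+x^2/\lambda_i^2),\qquad
 h_i=\lambda_ig(y_i,E_i).
\]
For $z\in\R^n$ and $l>0$ let $N(z,l)=l\,\sigma(|z|/l)$. Differentiating $f_i$ gives
\[
 Q_i(x)=\frac{N_i(x)^2}{x},\qquad N_i(x)=N\bigl((\lambda_iy_i,x),\lambda_i\bigr).
\]
Since $\sigma$ is even and convex, $z\mapsto\sigma(|z|)$ is convex. So $N$ is convex and
positively homogeneous, hence subadditive. Under \eqref{eq:M} it is also nondecreasing in $l$.
Take any $i$ in setting (I), or $i=0$ in setting (II). Using
$\lambda_iy_i=-\lambda_jy_j-\lambda_ky_k$, we get
\[
 N_i(x+x')\le N\bigl((\lambda_jy_j+\lambda_ky_k,\,x+x'),\ \lambda_j+\lambda_k\bigr)
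 \le N_j(x)+N_k(x').
\]
Now \eqref{eq:Q} follows from the Cauchy--Schwarz inequality
$(\xi+\xi')^2/(x+x')\le\xi^2/x+\xi'^2/x'$.
\end{proof}

\section{Symmetrization and proof of sufficiency}\label{sec:symm}

\subsection{Symmetrization of free triples}

For a unit vector $v$, a Borel set $B\subseteq\R^n$ and $y\in v^\perp\cong\R^{n-1}$, write
\[
 B_y=\{s:y+sv\in B\},\qquad S_vB=\{y+sv:\ y\in v^\perp,\ s<g(y,B_y)\}.
\]
By Fubini's theorem, $S_vB$ is Borel and $\mu(S_vB)=\mu(B)$.

\begin{lemma}\label{lem:preserve}
If $K$ is a convex Borel set, so is $S_vK$. In either setting, if $(B_0,B_1,B_2)$ is
$\boldsymbol\lambda$-free, so is $(S_vB_0,S_vB_1,S_vB_2)$.
\end{lemma}

\begin{proof}
Let $|K_{y_1}|,|K_{y_2}|>0$ and $y=(1-\lambda)y_1+\lambda y_2$ with $0<\lambda<1$. The triple
$(-(\R\setminus K_y),K_{y_1},K_{y_2})$ is $(1,1-\lambda,\lambda)$-free, and
$g(-y,-(\R\setminus K_y))=-g(y,K_y)$. By Lemma~\ref{lem:section} in setting (II), either
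$g(y,K_y)=\infty$ or
\[
 g(y,K_y)\ge(1-\lambda)g(y_1,K_{y_1})+\lambda g(y_2,K_{y_2}).
\]
Hence $S_vK$ is convex.

A triple in $\R^n$ is free exactly when its sections are free for almost all $(y_0,y_1,y_2)$
with $\sum_i\lambda_iy_i=0$. If one of the three sections is null, its symmetrization is empty.
Otherwise Lemma~\ref{lem:section} shows that $\sum_i\lambda_is_i<0$ on the product of the three
symmetrized sections. In both cases these sections form a free triple.
\end{proof}

\subsection{A quantitative improvement of a bounded functional}

Put $\theta(x)=-\arctan x_1$ and $J(B)=\int_B\theta\dd\mu$.

\begin{lemma}\label{lem:gain}
Let $z\in\R^n$ have positive first coordinate, and let $v=z/|z|$. There is a positive
integrable function $\omega_z$ such that, for every Borel set $B$,
\[
 J(S_vB)-J(B)\ge\int_{\{x:\ x\notin B,\ x+z\in B\}}\omega_z(x)\dd x .
\]
\end{lemma}

\begin{proof}
Take
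\[
 \omega_z(x)=\min\Bigl\{\bigl(\theta(x)-\theta(x+\tfrac z2)\bigr)\rho(x),\
 \bigl(\theta(x+\tfrac z2)-\theta(x+z)\bigr)\rho(x+z)\Bigr\}.
\]
We compare the two sides on each line $y+\R v$. If $g(y,B_y)$ is infinite, the line contributes
zero to both. Otherwise let $x^*=y+g(y,B_y)v$. The function $\theta$ strictly decreases along
the line, and the sections of $B$ and $S_vB$ have equal mass. So the line contributes to the
left side the integral of $|\theta-\theta(x^*)|\rho$ over its intersection with
$B\triangle S_vB$.

Let $x$ be a point of the line with $x\notin B$ and $x+z\in B$. If $x+z/2$ lies at or before
$x^*$, then $x\in S_vB\setminus B$, and the integrand at $x$ is at least $\omega_z(x)$.
Otherwise $x+z\in B\setminus S_vB$, and the integrand at $x+z$ is at least $\omega_z(x)$. The
two cases use disjoint parts of $B\triangle S_vB$, so integration gives the claim.
\end{proof}

\subsection{Passage to half-spaces}

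\begin{proposition}\label{prop:free}
In either setting, a $\boldsymbol\lambda$-free triple in $\R^n$ with $0<\mu(B_i)<1$ satisfies
\[
 \sum_i\lambda_i\Psi(\mu(B_i))\le0 .
\]
\end{proposition}

\begin{proof}
Let $h_i=\Psi(\mu(B_i))$ and $H_i=\{x_1<h_i\}$. Consider all $\boldsymbol\lambda$-free triples
allowed in the given setting whose measures are $\mu(B_0),\mu(B_1),\mu(B_2)$. Choose among them
a sequence $(B_0^m,B_1^m,B_2^m)$ along which the bounded quantity $\sum_iJ(B_i^m)$ tends to its
supremum.

Fix $z$ with positive first coordinate, and let $v=z/|z|$. By Lemma~\ref{lem:preserve}, the
class of triples is invariant under $S_v$. Therefore the nonnegative differences
$J(S_vB_i^m)-J(B_i^m)$ tend to zero. Since $\omega_z>0$, Lemma~\ref{lem:gain} and absolute
continuity give
\[
 \int_{\{x:\ x\notin B_i^m,\ x+z\in B_i^m\}}\rho(x)\rho(x+z)\dd x\longrightarrow0 .
\]
Integrating in $z$, with the integrable majorant $\int\rho(x)\rho(x+z)\dd x$, we obtain
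\[
 (\mu\otimes\mu)\bigl\{(x,x'):\ x\notin B_i^m,\ x'\in B_i^m,\ x_1<x_1'\bigr\}\longrightarrow0 .
\]
This set contains $(H_i\setminus B_i^m)\times(B_i^m\setminus H_i)$, whose two factors have the
same measure. Thus $\mu(B_i^m\triangle H_i)\to0$. Along a subsequence the indicators converge
almost everywhere, and Fatou's lemma shows that $(H_0,H_1,H_2)$ is $\boldsymbol\lambda$-free.
This forces $\sum_i\lambda_ih_i\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex} and of \textup{(i)$\Rightarrow$(ii)} in
Theorem~\ref{thm:borel}]
For Theorem~\ref{thm:convex} take $(a,b)=(1-\lambda,\lambda)$ and setting (II). For
Theorem~\ref{thm:borel} take $(a,b)$ as in \eqref{eq:EB} and setting (I). Let $C$ be a Borel set
that contains $aA+bB$ and has the same measure. Then $\mu(C)>0$, and we may assume $\mu(C)<1$.
The triple $(-(\R^n\setminus C),A,B)$ is $(1,a,b)$-free, so Proposition~\ref{prop:free} gives
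\[
 -\Psi(\mu(C))+a\Psi(\mu(A))+b\Psi(\mu(B))\le0 .\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Gaussian, Student and stable measures}

For Gaussian measures $\sigma$ is constant. For $\varphi(s)=(\tau+s)^{-p}$, with $\tau>0$ and
$p>n/2$, we have $\sigma(r)=\sqrt{(\tau+r^2)/(2p)}$. Conditions \eqref{eq:C} and \eqref{eq:M}
hold in both cases. The Cauchy measure has $\tau=1$, $p=(n+1)/2$ and $\Psi(t)=-\cot(\pi t)$,
which gives the formula in Corollary~\ref{cor:old}. The two classifications in \cite{BMZ} also
extend to Borel sets.

\begin{corollary}
The isotropic $\alpha$-stable measure satisfies \eqref{eq:EB} for all Borel sets if and only if
$\alpha\in\{1,2\}$. For $p>n/2$, $\tau>0$ and $\varepsilon\ge0$, the profile
$(\tau+s)^{-p}+\varepsilon(\tau+s)^{-p-1}$ does so if and only if $\varepsilon\le p\tau$.
\end{corollary}

\begin{proof}
In the stated cases \eqref{eq:old} is verified in \cite[Section~4]{BMZ}, so
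Corollary~\ref{cor:old} applies. In all other cases \eqref{eq:E} already fails for convex sets,
by \cite[Corollaries~1 and~2]{BMZ}.
\end{proof}

\subsection{A family separating convex sets from Borel sets}

\begin{corollary}
For $q>n$ and $c>-1$, let
\[
 \varphi(s)=\bigl(c+\sqrt{1+s}\bigr)^{-q}\exp\Bigl(-\frac{qc}{c+\sqrt{1+s}}\Bigr).
\]
Then \eqref{eq:E} holds for all convex Borel sets. It holds for all Borel sets if and only if
$c\ge0$. The conditions \eqref{eq:old} are satisfied only for $c=0$.
\end{corollary}

\begin{proof}
Here $w(s)=(c+\sqrt{1+s})^2/q$, so $\sqrt q\,\sigma(r)=c+\sqrt{1+r^2}$ is convex. Moreover
\[
 \sqrt q\,(\sigma-r\sigma')=c+(1+r^2)^{-1/2},\qquad w''(s)=-\frac{c}{2q}(1+s)^{-3/2}.
\]
Thus \eqref{eq:M} holds exactly when $c\ge0$, and $w''\ge0$ exactly when $c\le0$. Apply
Theorems~\ref{thm:convex} and~\ref{thm:borel}.
\end{proof}

\begin{remark}
On the line, Proposition~\ref{prop:line} gives \eqref{eq:EB} for Borel sets under the density
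proportional to $e^{-|x|^p}$, for every $p\ge1$. Indeed, for $f_i(x)=e^{-|x/\lambda_i|^p}$ we
have $Q_i(x)=\lambda_i^px^{1-p}/p$, and $(l,x)\mapsto l^px^{1-p}$ is subadditive and increasing
in $l$. For $n\ge2$, Theorem~\ref{thm:rigid} leaves only $p=2$.
\end{remark}

\section{Necessary conditions and sharpness}\label{sec:necessary}

\subsection{Dilations and the monotonicity condition}

\begin{proof}[End of the proof of Theorem~\ref{thm:borel}]
The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate.

Assume (iv), and write $c=(1+\lambda)/(1-\lambda)$. Convexity of $K$ gives
$K+\lambda K=(1-\lambda)cK$, and therefore
\[
 (1-\lambda)(\R^n\setminus cK)+\lambda(-K)\subseteq\R^n\setminus K .
\]
By \eqref{eq:E}, $-\Psi(\mu(K))\ge-(1-\lambda)\Psi(\mu(cK))+\lambda\Psi(\mu(K))$. This is (v).

Finally, suppose that \eqref{eq:M} fails. By \eqref{eq:C}, the function $u\mapsto u\sigma(1/u)$
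is convex on $(0,\infty)$. It is not nondecreasing, so it strictly decreases near $0$. In other
words, $\sigma(r)/r$ strictly increases on some interval $[r_*,\infty)$. Then
\[
 \frac{\rho(2x)}{\rho(x)}
 =\exp\Bigl(-\int_1^2\Bigl(\frac{u|x|}{\sigma(u|x|)}\Bigr)^2\frac{\mathrm du}{u}\Bigr)
\]
strictly increases with $|x|\ge r_*$. Choose a ball $K\subseteq\{r_*<|x|<r_*+1\}$ so small that
$t=-\Psi(\mu(K))>r_*+1$. The half-space $H=\{x_1\le-t\}$ has the same measure as $K$, and the
ratio above is larger on $H$ than on $K$. Hence
\[
 \mu(2K)=2^n\int_K\rho(2x)\dd x<2^n\int_H\rho(2x)\dd x=F(-2t).
\]
So $\Psi(\mu(2K))<2\Psi(\mu(K))$, and (v) fails.
\end{proof}

\begin{remark}\label{rem:range}
For any profile, let $K$ be the centered ball of measure $1/2$, so that
$\Psi(\mu(K))=\Psi(\mu(\R^n\setminus K))=0$. If $a+b<1$, then $aK+bK$ has measure less than
$1/2$. If $a>b+1$, the same is true of $a(\R^n\setminus K)+bK=\R^n\setminus(a-b)K$. The
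restrictions on $(a,b)$ in \eqref{eq:EB} are therefore necessary.
\end{remark}

\subsection{Perturbation of half-spaces by paraboloids}

The next lemma adapts the perturbation by cones in \cite[Section~5]{BMZ}. Paraboloids have the
advantage of leading to a first-order differential equation.

\begin{lemma}\label{lem:necessary}
Let $\varphi$ be a profile such that $\mu$ has a finite first moment and satisfies \eqref{eq:E}
for convex sets. Put $f=F'$ and $G(t)=\int_t^\infty xf(x)\dd x$. Then $\sigma_*=\sqrt{G/f}$ is
positive, even and convex on $\R$, and
\begin{equation}\label{eq:G}
 G(t)=G(0)\exp\Bigl(-\int_0^t\frac{u\dd u}{\sigma_*(u)^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Write points of $\R^n$ as $(x,y)\in\R\times\R^{n-1}$. The density $f(t)=\int\rho(t,y)\dd y$ is
even and positive. It is continuous because $\rho(t,y)\le\rho(0,y)$. Hence $G$ is even and
positive, and $G'=-tf$ gives \eqref{eq:G}. If $v_{n-1}$ is the volume of the unit ball of
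$\R^{n-1}$, then Fubini's theorem and polar coordinates give
\[
 G(t)=\frac{v_{n-1}}{2Z_\varphi}\int_0^\infty u^{(n-1)/2}\varphi(t^2+u)\dd u
 =\frac1{n-1}\int_{\R^{n-1}}|y|^2\rho(t,y)\dd y .
\]
For $\varepsilon,l>0$ let $K_\varepsilon(t,l)=\{(x,y):x+\varepsilon|y|^2/l\le t\}$. The function
$|y|^2/l$ is jointly convex, so by \eqref{eq:E} the function
$U_\varepsilon(t,l)=\Psi(\mu(K_\varepsilon(t,l)))$ is concave. As $\varepsilon\downarrow0$,
\[
 \frac{F(t)-\mu(K_\varepsilon(t,l))}{\varepsilon}
 =\int_{\R^{n-1}}\frac1\varepsilon\int_{t-\varepsilon|y|^2/l}^t\rho(x,y)\dd x\dd y
 \longrightarrow\frac{(n-1)G(t)}{l}.
\]
The majorant here is $|y|^2\rho(0,y)/l$, which is integrable by the moment assumption. So the
convex functions $(t-U_\varepsilon)/\varepsilon$ converge to $(n-1)\sigma_*(t)^2/l$, and
$\sigma_*(t)^2/l$ is jointly convex. Minimizing $\sigma_*(t)^2/l+l$ over $l>0$ shows that
$2\sigma_*$ is convex.
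\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If the even convex function $\sigma_*$ is not constant, then $\sigma_*(u)\ge cu$ for some $c>0$
and all large $u$. By \eqref{eq:G}, $G(t)\ge c't^{-1/c^2}$ for some $c'>0$ and all large $t$.
This is impossible, since $G(t)\le t^{-k}\int|x_1|^{k+1}\dd\mu$ for every $k$. So $\sigma_*$ is
constant, and $f=G/\sigma_*^2$ is a centered Gaussian density. A rotationally invariant measure
is determined by its one-dimensional marginal.
\end{proof}

\subsection{Powers of the profile}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Sufficiency follows from Theorems~\ref{thm:convex} and~\ref{thm:borel}, because the function
$\sigma$ associated with $\varphi^\beta$ is $\sigma/\sqrt\beta$. Necessity in (b) follows from
necessity in (a) and Theorem~\ref{thm:borel}. It remains to prove necessity in (a).

Monotonicity and integrability give $\varphi(r^2)=O(r^{-n})$. So $\mu_{\varphi^\beta}$ has a
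finite first moment for $\beta\ge2$. Let $G_\beta$ and $\sigma_{*,\beta}$ be the functions from
Lemma~\ref{lem:necessary} for this measure, and put $\sigma_\beta=\sqrt\beta\,\sigma_{*,\beta}$.
For $t\ge0$, convergence of $L^\beta$ norms to the essential supremum gives
\[
 \Bigl(\int_{\{x_1>t\}}x_1\varphi(|x|^2)^\beta\dd x\Bigr)^{1/\beta}\longrightarrow\varphi(t^2)
 \qquad(\beta\to\infty).
\]
Hence, by \eqref{eq:G},
\begin{equation}\label{eq:limit}
 \int_0^t\frac{u\dd u}{\sigma_\beta(u)^2}=\frac1\beta\log\frac{G_\beta(0)}{G_\beta(t)}
 \longrightarrow V(t):=\log\frac{\varphi(0)}{\varphi(t^2)} .
\end{equation}
Given $r>0$, choose $t>r$ with $V(t)>V(r)$. Since $\sigma_\beta$ is nondecreasing on
$[0,\infty)$, \eqref{eq:limit} yields
\[
 \limsup_{\beta\to\infty}\sigma_\beta(r)^2\le\frac{t^2-r^2}{2(V(t)-V(r))}<\infty .
\]
Along a sequence $\beta\to\infty$, the convex functions $\sigma_\beta$ therefore converge
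locally uniformly to an even convex function $\sigma\ge0$.

By Fatou's lemma, $\int_0^1u\,\sigma(u)^{-2}\dd u\le V(1)$. If $\sigma(0)=0$, then
$\sigma(u)\le u\sigma(1)$ on $[0,1]$ and this integral diverges. So $\sigma\ge\sigma(0)>0$, and
\eqref{eq:limit} gives $V(t)=\int_0^tu\,\sigma(u)^{-2}\dd u$. This says that $\varphi$ is regular
with $w(r^2)=\sigma(r)^2$.
\end{proof}

\subsection{A single profile need not satisfy the convexity condition}

Here we use the matrix method of \cite{BMZ}. For $y\in\R$ and $u>0$ put $s=y^2+u$ and
\[
 T(y,u)=\int_{\sqrt u}^\infty\varphi(y^2+x^2)\dd x,\qquad
 R(y,u)=\begin{pmatrix}1-2w'(s)+w(s)/u&y/u\\ y/u&s/(uw(s))\end{pmatrix}.
\]
In the proof of \cite[Theorem~1]{BMZ}, the hypothesis $w''\ge0$ enters only in Lemma~2 there,
where it is used to obtain
\begin{equation}\label{eq:matrix}
 \int_{\sqrt u}^\infty\varphi(y^2+x^2)\bigl(R(y,u)-R(y,x^2)\bigr)\dd x\succeq0
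 \qquad(y\in\R,\ u>0)
\end{equation}
in the positive-semidefinite order. That proof thus gives \eqref{eq:E} for convex sets for
every regular $C^3$ profile that satisfies $w'\ge0$, $w-sw'\ge0$ and \eqref{eq:matrix}.

\begin{proof}[Proof of Proposition~\ref{prop:single}]
Fix $p>n/2$ and a nonzero $\chi\in C_c^\infty((0,1))$. For small $\delta>0$ define
\[
 2p\,w(s)=1+s+\delta^{3/2}\chi\Bigl(\frac{s-1}{\delta}\Bigr),\qquad
 \varphi(s)=\exp\Bigl(-\int_0^s\frac{\mathrm dt}{2w(t)}\Bigr).
\]
Then $\frac12\le(1+s)^p\varphi(s)\le2$. Both $2pw'$ and $2p(w-sw')$ equal $1+O(\delta^{1/2})$
uniformly in $s$, so they are positive. Put
\[
 \kappa(s)=2w''+\frac{w'(w-sw')}{sw}\qquad(s>0).
\]
By \eqref{eq:sigma2}, $\kappa(r^2)$ has the sign of $\sigma''(r)$. We have
$2pw''=\delta^{-1/2}\chi''((s-1)/\delta)$, and $\chi''$ takes negative values. So \eqref{eq:C}
fails for small $\delta$. On the other hand, $\kappa(s)=1/(2ps(1+s))$ outside $[1,1+\delta]$,
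and the negative part of $\kappa$ has integral $O(\delta^{1/2})$.

Let $P=\operatorname{diag}(1,0)$. Differentiation gives $-\partial_uR=u^{-2}W+2w''P$, where
\[
 W=\begin{pmatrix}w-uw'&y\\ y&(y^2w+suw')/w^2\end{pmatrix},\qquad
 \det W=\frac{u^2w'(w-sw')}{w^2}.
\]
Since $0<sw'\le w$, we have $0<W_{22}\le s/w$. Completing the square gives
$W\succeq(\det W/W_{22})P$, and hence $-\partial_uR\succeq\kappa(s)P$. By Fubini's theorem, the
matrix in \eqref{eq:matrix} equals
\[
 -\int_u^\infty T(y,t)\,\partial_tR(y,t)\dd t\ \succeq\
 \Bigl(\int_{y^2+u}^\infty T(y,s-y^2)\kappa(s)\dd s\Bigr)P .
\]
If $y^2+u\ge1+\delta$, the last integral is nonnegative. Otherwise its range contains $[2,3]$,
and for $s\le3$ the weight $T(y,s-y^2)$ lies between two positive constants independent of
$\delta$ and $y$. The integral is then at least $c-O(\delta^{1/2})$ with a fixed $c>0$. Thus
\eqref{eq:matrix} holds for small $\delta$.
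\end{proof}

\end{document}
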